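\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ui}{[0,1]}
\newcommand{\tXh}{\widetilde{X}_{H}}
\newcommand{\txh}{\widetilde{x}_{H}}
\newcommand{\pionex}{\pi_{1}(X,x_0)}
\newcommand{\pioned}{\pi_{1}(\bbd,d_0)}
\newcommand{\dinf}{d_{\infty}}
\newcommand{\linf}{\lambda_{\infty}}
\newcommand{\mcu}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The test map characterization of unique path lifting]{A short proof of the test map characterization of unique path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas and Fischer showed that maps from a single planar continuum $\bbd$ decide whether a subgroup $H$ of the fundamental group of a path-connected metric space corresponds to a generalized covering. We give a short, self-contained proof of their theorem under its original hypotheses. The main observation is that a test map always lifts to the standard covering construction on all of $\bbd$, whether or not path lifts are unique, and that such a lift can be obtained from arbitrary choices. The density lemma of Brazas and Fischer, which previously required a separate construction, is an immediate consequence.
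\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{section1}

\subsection{Introduction}

The classical construction of covering spaces \cite{Spanier} assigns to a path-connected space $X$ and a subgroup $H\leq\pionex$ a space $\tXh$ of classes of paths, together with an endpoint projection $p_H:\tXh\to X$. If $X$ is locally complicated, $p_H$ need not be a covering map. It nevertheless satisfies the usual lifting criterion as soon as it has the unique path lifting property \cite{FZ}, and up to equivalence every generalized covering of $X$ arises in this way \cite{Brazcat}. One would therefore like to know for which $H$ path lifts are unique.

A sufficient condition is the homotopically path Hausdorff property \cite{FRVZ,BFabel}. The homotopically Hausdorff property is necessary \cite{FZ}, but an example of Virk and Zastrow \cite{VZ} shows that it is not sufficient. Brazas and Fischer \cite[Theorem 4.13]{BF} found an exact criterion, stated in terms of a planar continuum $\bbd$, a countable subgroup $D\leq\pioned$, and an element $\dinf\in\pioned$. Call a based map $f:\bbd\to X$ a \textit{test map for $H$} if $f_{\#}(D)\leq H$, and call $H$ \textit{$(D,\dinf)$-closed} if $f_{\#}(\dinf)\in H$ for every such $f$. Their theorem says that this condition is always necessary for $p_H$ to have the unique path lifting property, and that it is sufficient when the path space of $X$ is first countable, as it is for metrizable $X$. The theorem has since been used to relate generalized universal coverings to infinite products in the fundamental groupoid \cite{BrazDense}. We know of no proof other than the original one.

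The purpose of this note is to give a simpler proof. The rest of Section~\ref{section1} summarizes the results, compares them with earlier work, and recalls the space $\tXh$. Section~\ref{section2} records two elementary properties of $\bbd$. We prove the theorem in Section~\ref{section3} and draw consequences in Section~\ref{section4}.

\subsection{Results}

The following implications make up Theorem~\ref{main}. Only the arrow labeled with a hypothesis places a restriction on the path-connected space $X$.
\[
\xymatrix@C=2.5em@R=3.5em{
\txt{$p_H$ has the unique\\ path lifting property}
\ar@{=>}[rr]^-{\text{(Lemma \ref{lifting})}} &&
\txt{$f_{\#}(\pioned)\leq H$ for\\ every test map $f$ for $H$}
\ar@{=>}[d]\\
&& \txt{$H$ is $(D,\dinf)$-closed}
\ar@{=>}[ull]^-{\substack{P(X)\text{ first countable}\\ \text{(Lemma \ref{realization})}}}
}
\]

The main departure from \cite{BF} is the top arrow. Brazas and Fischer lift the restriction of a test map to the base arc of $\bbd$. To do so, they build specific infinite edge paths from binary expansions, and they compare these paths by treating dyadic rational and irrational endpoints separately \cite[Lemma 4.12]{BF}. This gives $f_{\#}(\dinf)\in H$. To pass from $\dinf$ to all of $\pioned$, they prove a density lemma \cite[Lemma 4.11]{BF}, in which a self-map of $\bbd$ is constructed for each loop and the cancellation of infinite edge paths is followed by hand.

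We keep their idea of reaching points along infinite edge paths, but we lift $f$ on the whole of $\bbd$, and we allow \emph{any} choice of such paths. Continuity then comes from a single step with no cases: two paths with nearby endpoints are cut just before they end and are joined by a short finite path. The binary expansions and the comparison lemma are not needed, and the density lemma follows by applying the theorem to the identity map of $\bbd$ (Corollary~\ref{density}).

For the diagonal arrow we follow the outline of \cite{BF}, which rests on an approximation argument from \cite[Theorem 2.9]{FRVZ}; see also \cite[Theorem 11]{BFabel}. We shorten it in two ways. The basic open sets over an open set $U$ partition $p_H^{-1}(U)$, a familiar fact that is used for fibers in \cite[Lemma 2.3]{FG}, and so connectedness replaces the second subdivision made in those proofs. Also, we check the condition $f_{\#}(D)\leq H$ one edge at a time, so that the generating set of \cite[Lemma 4.8]{BF} is not needed.

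Together, the two lemmas also compute the image of $(p_H)_{\#}$ when path lifts are not unique (Corollary~\ref{image}).

\subsection{Notational conventions}

We fix a path-connected space $X$, a point $x_0\in X$, and a subgroup $H\leq\pionex$. No separation axioms are assumed, and maps are continuous. We write $\alpha\cdot\beta$ for the concatenation of paths and $\alpha^-$ for the reverse of $\alpha$. A map defined on $[a,b]\subseteq\ui$ is regarded as a path by linear reparameterization. The space $P(X)$ of paths $\ui\to X$ carries the compact-open topology, with subbasic sets $\langle K,U\rangle=\{\alpha\mid\alpha(K)\subseteq U\}$ for $K$ compact and $U$ open. It is metrizable if $X$ is. Finally, $\bbn=\{1,2,\dots\}$.

\subsection{The endpoint projection and its sheets}

Two paths $\alpha,\beta$ starting at $x_0$ are equivalent if they have the same endpoint and $[\alpha\cdot\beta^-]\in H$. Let $\tXh$ be the set of equivalence classes $H[\alpha]$, let $\txh$ be the class of the constant path, and put $p_H(H[\alpha])=\alpha(1)$. For $e=H[\alpha]$ and a path $\gamma$ starting at $p_H(e)$, write
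\[e\cdot\gamma=H[\alpha\cdot\gamma].\]
This defines an action of the fundamental groupoid of $X$. A loop $\gamma$ at $x_0$ satisfies $\txh\cdot\gamma=\txh$ exactly when $[\gamma]\in H$.

For an open set $U\subseteq X$, the condition ``$e'=e\cdot\gamma$ for some path $\gamma$ in $U$'' is an equivalence relation on $p_H^{-1}(U)$. We call its classes the \textit{sheets over $U$}. By definition, the sheets over all open sets form a basis for the \textit{standard topology} on $\tXh$. Thus $p_H^{-1}(U)$ is the disjoint union of the open sheets over $U$. In particular, $p_H$ is continuous, and
\begin{equation}\label{sheet}
\text{every connected subset of $p_H^{-1}(U)$ lies in a single sheet over $U$.}
\end{equation}

A path $\alpha$ starting at $x_0$ has the \textit{standard lift} $t\mapsto H[\alpha|_{[0,t]}]$, which runs from $\txh$ to $H[\alpha]$. It is continuous because it sends each interval in $\alpha^{-1}(U)$ into one sheet over $U$. The map $p_H$ has the \textit{unique path lifting property} if every path $\beta$ in $\tXh$ is determined by $\beta(0)$ and $p_H\circ\beta$. We use this property in the following well-known form.

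\begin{lemma}\label{endpoint}
The map $p_H$ has the unique path lifting property if and only if $\beta(1)=H[p_H\circ\beta]$ for every path $\beta$ in $\tXh$ starting at $\txh$.
\end{lemma}

\begin{proof}
If lifts are unique, then $\beta$ is the standard lift of $p_H\circ\beta$, and the equation follows. Conversely, assume the equation and let $\beta$ be any path in $\tXh$, say with $\beta(0)=H[\alpha]$. Applying the equation to the standard lift of $\alpha$ followed by $\beta|_{[0,t]}$ gives $\beta(t)=\beta(0)\cdot(p_H\circ\beta)|_{[0,t]}$ for all $t$.
\end{proof}

\section{The dyadic arc space}\label{section2}

We recall the test space of \cite[Section 4]{BF}. For $n\in\bbn$, let $Q_n=\{j/2^{n-1}\mid 0\leq j\leq 2^{n-1}\}$. An \textit{interval of level $n$} is an interval $[a,b]$ between consecutive points of $Q_n$. Define paths $\lambda_n,\linf:\ui\to\bbr^2$ by
\[\lambda_n(t)=\left(t,\sqrt{(t-a)(b-t)}\right)\ \text{ on each interval $[a,b]$ of level $n$},\qquad \linf(t)=(t,0).\]
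The \textit{dyadic arc space} $\bbd\subseteq\bbr^2$ is the union of the images of these paths, with basepoint $d_0=(0,0)$. The image $B$ of $\linf$ is the \textit{base arc}. If $[a,b]$ has level $n$, then $\lambda_n|_{[a,b]}$ traces the semicircle from $(a,0)$ to $(b,0)$. We call this semicircle an \textit{edge of level $n$} and its endpoints \textit{vertices}. Distinct edges meet only in vertices, and $\lambda_n\to\linf$ uniformly.

\begin{definition}[\cite{BF}]
Let $D\leq\pioned$ be the subgroup represented by the \textit{edge loops} at $d_0$, that is, by the loops that are finite concatenations of edges and their reverses. Let $\dinf=[\lambda_1\cdot\linf^-]$.
\end{definition}

The edges of level at most $n$ form a finite connected graph $G_n$, and $G=\bigcup_n G_n$ is dense in $\bbd$. Call a path \textit{finite} if it lies in some $G_n$. A loop at a vertex of a finite graph is path homotopic to an edge loop, so every finite loop at $d_0$ represents an element of $D$. Call an open set $V\subseteq\bbd$ \textit{good} if any two points of $V\cap G$ are joined by a finite path in $V$.

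\begin{lemma}\label{good}
Every point $y\in\bbd$ has arbitrarily small good neighborhoods.
\end{lemma}

\begin{proof}
If $y\notin B$, use small open subarcs of the edge through $y$. If $y\in B$, let $V$ be the intersection of $\bbd$ with an open disk centered at $y$. The distance to $y$ is monotone along each edge, since its square is an affine function of the first coordinate there. Hence each point of $V\cap G$ can be moved along an edge, within $V$, to a vertex. Any two vertices in $V$ are joined by a subpath of $\lambda_n$ for all large $n$, and this subpath eventually lies in $V$ because $\lambda_n\to\linf$ uniformly.
\end{proof}

The following description of maps on $\bbd$ is also used in \cite{BF}.

\begin{lemma}\label{gluing}
Suppose that $\alpha_n\to\alpha_\infty$ in $P(X)$ and that $\alpha_n$ agrees with $\alpha_\infty$ on $Q_n$ for each $n\in\bbn$. Then there is a map $f:\bbd\to X$ with $f\circ\lambda_n=\alpha_n$ for all $n\in\bbn\cup\{\infty\}$.
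\end{lemma}

\begin{proof}
On the compact space $\ui\times(\bbn\cup\{\infty\})$, both $q(t,n)=\lambda_n(t)$ and $F(t,n)=\alpha_n(t)$ are continuous, because evaluation of paths is continuous. Since $\bbd$ is Hausdorff, $q$ is a quotient map onto $\bbd$. It identifies only pairs $(t,n)$, $(t,m)$ with $n<m$ and $t\in Q_n$, and $F$ takes the value $\alpha_\infty(t)$ at both of these. Hence $F=f\circ q$ for a map $f$.
\end{proof}

\section{The pair $(D,\dinf)$ and the unique path lifting property}\label{section3}

We first show that every test map lifts. Nothing is assumed here about $X$ or about uniqueness of lifts.

\begin{lemma}\label{lifting}
For every test map $f$ for $H$, there is a map $g:(\bbd,d_0)\to(\tXh,\txh)$ with $p_H\circ g=f$.
\end{lemma}

\begin{proof}
For each $y\in\bbd$, choose a path $\delta_y$ from $d_0$ to $y$ such that $\delta_y|_{[0,s]}$ is finite for all $s<1$, taking $\delta_{d_0}$ to be constant. Such paths exist: take a base $V_1\supseteq V_2\supseteq\cdots$ of good neighborhoods of $y$ and points $y_k\in V_k\cap G$, and concatenate a finite path from $d_0$ to $y_1$ with finite paths in $V_k$ from $y_k$ to $y_{k+1}$, $k\in\bbn$. Define
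\[g(y)=H[f\circ\delta_y].\]

Only continuity needs proof. Let $U$ be an open neighborhood of $f(y)$, and let $V\subseteq f^{-1}(U)$ be a good neighborhood of $y$. Given $z\in V$, cut $\delta_y$ and $\delta_z$ near their ends, so that, up to reparameterization, $\delta_y=\sigma\cdot\tau$ and $\delta_z=\sigma'\cdot\tau'$ with $\sigma,\sigma'$ finite and $\tau,\tau'$ in $V$. Join $\sigma(1)$ to $\sigma'(1)$ by a finite path $\eta$ in $V$. The loop $\sigma\cdot\eta\cdot(\sigma')^-$ is finite and $f_{\#}(D)\leq H$, so $H[f\circ\sigma']=H[f\circ(\sigma\cdot\eta)]$. Therefore
\[g(z)=H[f\circ(\sigma\cdot\eta\cdot\tau')]=g(y)\cdot\bigl(f\circ(\tau^-\cdot\eta\cdot\tau')\bigr).\]
The last path lies in $U$. Thus $g$ maps $V$ into the sheet over $U$ containing $g(y)$.
\end{proof}

In the other direction, every path in $\tXh$ starting at $\txh$ gives rise to a test map.

\begin{lemma}\label{realization}
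Suppose $P(X)$ is first countable, and let $\beta$ be a path in $\tXh$ from $\txh$ to $H[\gamma]$. Then there is a test map $f$ for $H$ with $f\circ\lambda_1=\gamma$ and $f\circ\linf=p_H\circ\beta$.
\end{lemma}

\begin{proof}
Put $\alpha=p_H\circ\beta$, and let $P(X)=\mcu_1\supseteq\mcu_2\supseteq\cdots$ be a neighborhood base at $\alpha$. We will find paths $\alpha_n\in\mcu_n$ that agree with $\alpha$ on $Q_n$ and satisfy
\begin{equation}\label{edge}
\beta(a)\cdot\alpha_n|_{[a,b]}=\beta(b)\quad\text{for all $a<b$ in $Q_n$.}
\end{equation}
Take $\alpha_1=\gamma$. For $n\geq2$, choose a finite intersection with $\alpha\in\bigcap_i\langle K_i,U_i\rangle\subseteq\mcu_n$. Choose $m\geq n$ so large that, for each $i$, every interval of level $m$ meeting $K_i$ lies in $\alpha^{-1}(U_i)$. For an interval $I=[a,b]$ of level $m$, let $U_I$ be the intersection of those $U_i$ for which $K_i$ meets $I$ (or $X$ if there are none). Then $\beta(I)$ is a connected subset of $p_H^{-1}(U_I)$. By \eqref{sheet}, we may define $\alpha_n|_I$ to be a path in $U_I$ from $\alpha(a)$ to $\alpha(b)$ with $\beta(a)\cdot\alpha_n|_I=\beta(b)$. The resulting path $\alpha_n$ lies in $\mcu_n$. Since $Q_n\subseteq Q_m$, it agrees with $\alpha$ on $Q_n$ and satisfies \eqref{edge}.

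Lemma~\ref{gluing} now gives a based map $f:\bbd\to X$ with $f\circ\lambda_n=\alpha_n$ and $f\circ\linf=\alpha$. By \eqref{edge}, if $\ell$ is an edge or a reversed edge from $(a,0)$ to $(b,0)$, then $\beta(a)\cdot(f\circ\ell)=\beta(b)$. Hence the image under $f$ of an edge loop at $d_0$ carries $\beta(0)=\txh$ to itself. This says that $f_{\#}(D)\leq H$.
\end{proof}

The implications between (i) and (iii) below are the statement of \cite[Theorem 4.13]{BF}.

\begin{theorem}[Brazas--Fischer]\label{main}
For a path-connected space $X$ and a subgroup $H\leq\pionex$, consider the following conditions.
\begin{enumerate}
\item[(i)] $p_H:\tXh\to X$ has the unique path lifting property.
\item[(ii)] Every test map $f$ for $H$ satisfies $f_{\#}(\pioned)\leq H$.
\item[(iii)] $H$ is $(D,\dinf)$-closed.
\end{enumerate}
Then \textup{(i)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iii)}. The three conditions are equivalent whenever $P(X)$ is first countable, and hence whenever $X$ is metrizable.
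\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $g$ be a lift of $f$ as in Lemma~\ref{lifting}, and let $\omega$ be a loop in $\bbd$ at $d_0$. Then $g\circ\omega$ is a loop at $\txh$, so Lemma~\ref{endpoint} gives $\txh=H[f\circ\omega]$. That is, $f_{\#}([\omega])\in H$.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Let $\beta$ be a path in $\tXh$ from $\txh$ to $H[\gamma]$, and take $f$ as in Lemma~\ref{realization}. Then $[\gamma\cdot(p_H\circ\beta)^-]=f_{\#}(\dinf)\in H$. Hence $\beta(1)=H[\gamma]=H[p_H\circ\beta]$, and Lemma~\ref{endpoint} applies.
\end{proof}

\section{Density and generalized universal coverings}\label{section4}

We first recover the density lemma \cite[Lemma 4.11]{BF}.

\begin{corollary}\label{density}
The only $(D,\dinf)$-closed subgroup of $\pioned$ containing $D$ is $\pioned$ itself.
\end{corollary}

\begin{proof}
The space $\bbd$ is metrizable, and its identity map is a test map for any subgroup containing $D$. Apply (iii) $\Rightarrow$ (ii) of Theorem~\ref{main}.
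\end{proof}

The lemmas of Section~\ref{section3} also describe what happens when $H$ is not $(D,\dinf)$-closed.

\begin{corollary}\label{image}
If $P(X)$ is first countable, then
\[(p_H)_{\#}(\pi_1(\tXh,\txh))=\{f_{\#}(\dinf)\mid f\text{ is a test map for }H\}.\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lifting}, every test map factors through $p_H$ as a based map, so the right side is contained in the left. Conversely, given a loop $\beta$ at $\txh$, apply Lemma~\ref{realization} to $\beta^-$ with $\gamma$ constant. The resulting test map satisfies $f_{\#}(\dinf)=[p_H\circ\beta]$.
\end{proof}

A \textit{generalized universal covering} of $X$ is a map $p:E\to X$ with $E$ nonempty, simply connected, and locally path connected, such that for each $e\in E$, every based map from a simply connected, locally path-connected space to $(X,p(e))$ has a unique based lift to $(E,e)$. Such a map exists if and only if $p_H$ has the unique path lifting property for $H=1$; see \cite{FZ} and \cite[Theorem 5.11]{Brazcat}. With this translation, the case $H=1$ of Theorem~\ref{main} is the equivalence of the first two conditions in \cite[Theorem 6.1]{BF}.

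\begin{corollary}
A path-connected metrizable space $X$ has a generalized universal covering if and only if $f_{\#}$ is trivial for every map $f:(\bbd,d_0)\to(X,x_0)$ with $f_{\#}(D)=1$.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{Brazcat}
J.~Brazas, \emph{Generalized covering space theories}, Theory Appl. Categ. \textbf{30} (2015), 1132--1162.

\bibitem{BrazDense}
J.~Brazas, \emph{Dense products in fundamental groupoids}, J. Homotopy Relat. Struct. \textbf{14} (2019), 1083--1102; arXiv:1909.06908.

\bibitem{BFabel}
J.~Brazas and P.~Fabel, \emph{On fundamental groups with the quotient topology}, J. Homotopy Relat. Struct. \textbf{10} (2015), 71--91; numbering as in arXiv:1304.6453.

\bibitem{BF}
J.~Brazas and H.~Fischer, \emph{Test map characterizations of local properties of fundamental groups}, J. Topol. Anal. \textbf{12} (2020), 37--85; numbering as in arXiv:1703.02199.

\bibitem{FG}
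H.~Fischer and J.~D.~Garcia, \emph{Fibrations, unique path lifting, and continuous monodromy}, arXiv:1902.00081.

\bibitem{FRVZ}
H.~Fischer, D.~Repov\v{s}, \v{Z}.~Virk, and A.~Zastrow, \emph{On semilocally simply connected spaces}, Topology Appl. \textbf{158} (2011), 397--408.

\bibitem{FZ}
H.~Fischer and A.~Zastrow, \emph{Generalized universal covering spaces and the shape group}, Fund. Math. \textbf{197} (2007), 167--196.

\bibitem{Spanier}
E.~H.~Spanier, \emph{Algebraic Topology}, McGraw-Hill, New York, 1966.

\bibitem{VZ}
\v{Z}.~Virk and A.~Zastrow, \emph{A homotopically Hausdorff space which does not admit a generalized universal covering space}, Topology Appl. \textbf{160} (2013), 656--666.

\end{thebibliography}

\end{document}
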